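\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\title{Exact Divergence Rate of the Homotopy Series for a Generalised KdV Equation of Variable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide when the homotopy perturbation series for $u_t+a(t)uu_x+b(t)u+c(t)u_{xxx}=0$, with linear part $u_t+b(t)u$, converges. Let the coefficients be analytic, with $a(0)c(0)\neq0$ and $ae^{-\int b}/c$ not constant. Then the series diverges at almost every $(x,t)$ for every analytic initial profile that is not affine. Its terms grow like $(n!)^{\gamma+o(1)}$ along a subsequence and no faster, where $\gamma=2(D-1)/(D+2)$ for a polynomial of degree $D$ and $\gamma=2$ for every other profile. For entire profiles the same law holds for the classical KdV equation. The proof has two cases. Entire profiles are treated through a tau function. Profiles with poles are treated through the Yablonskii--Vorob'ev polynomials and the arithmetic of $G$-functions.
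\end{abstract}

\section{Introduction}

Korteweg--de Vries (KdV) equations with damping and time-dependent coefficients model long waves in a changing medium. They can rarely be solved in closed form, so series methods such as the homotopy perturbation method (HPM) \cite{He} and the homotopy analysis method \cite{Liao} are often applied. Joohy \cite{Joohy} constructed the HPM series for
\begin{equation}\label{pde}
u_t+a(t)\,uu_x+b(t)\,u+c(t)\,u_{xxx}=0
\end{equation}
and reported convergence on the basis of plots of a few terms. We determine the exact factorial growth of this series. In particular, for the initial value problems in Case Two of \cite{Joohy} it diverges.

The rigorous results known to us concern the classical KdV equation, where the HPM series is the Taylor series in $t$. Joshi, Petersen and Schubert \cite{JPS} proved divergence for non-affine data under a sign condition on all Taylor coefficients. Byers and Himonas \cite{BH} gave further examples. {\L}ysik \cite{Lysik} proved the upper bound $C^n(n!)^2$ and showed that the exponent is attained for $1/(1+x^2)$. The strongest results are Domrin's \cite{Dom12,Dom21}. He characterised convergence in terms of formal scattering data, and showed that every local holomorphic solution is, up to a constant factor, the second logarithmic derivative of an entire function of $x$.

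Domrin's theory rests on integrability, which (\ref{pde}) lacks in general. Theorem \ref{main} classifies all analytic data for (\ref{pde}) whenever $ae^{-\int b}/c$ is not constant, with no sign, decay or periodicity assumption. For the classical equation it also gives the exact rate for every non-affine entire datum.

\section{Basic Idea of Gevrey Growth}\label{tools}

Throughout, $C$ is a constant that may change from line to line. Let $s\ge0$. A formal series $Z=\sum Z_n(x)\tau^n$ is \emph{$s$-Gevrey} on an open set if the $Z_n$ are holomorphic there and $|Z_n|\le C^{n+1}n!^s$ on each compact subset. The norm
\begin{equation}\label{norm}
\|Z\|_r=\sum_n |Z_n|\,r^n/n!^s
\end{equation}
is submultiplicative. Hence the class is closed under products, under $\partial_x$, and under reciprocals where $Z_0\ne0$.

The idea is that a Gevrey bound with $s<2$ propagates in $x$ until it meets a singularity of the datum. We use four published results.

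\begin{itemize}
\item[(A)] \emph{Pluripotential theory} \cite{BT,Klimek}. Let $\ell_n\ge0$ be plurisubharmonic and locally uniformly bounded on a domain in $\mathbb C^2$, and let $\ell=\limsup\ell_n$. The upper regularisation $\ell^*$ is plurisubharmonic. The set $\{\ell<\ell^*\}$ is pluripolar, so it meets $\mathbb R^2$ in a null set. If $\ell^*<s$ at a point, then $\ell_n\le s$ on a fixed neighbourhood of it for all large $n$ (Hartogs' lemma).

\item[(B)] \emph{Sato's formula} \cite{Sato,SW}. Let $\mathcal W\subset\mathbb C((\kappa^{-1}))$ have a basis $\kappa^j+\sum_{i\ge0}A_{ij}\kappa^{-i-1}$, $j\ge0$, and let $\kappa^2\mathcal W\subset\mathcal W$. There is a unique formal $\psi=e^{t_1\kappa+t_3\kappa^3}(1+O(\kappa^{-1}))$ whose Taylor coefficients in $(t_1,t_3)$ lie in $\mathcal W$. It satisfies $\partial_{t_1}^2\psi=(\kappa^2-2\partial_{t_1}^2\log\T)\psi$, where
\[
\T=\sum_\lambda\pm\det(A_{\mathsf a_i\mathsf b_j})_{i,j\le r}\;s_\lambda(t_1,0,t_3,0,\dots),\qquad \T(0)=1 .
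\]
Here $\lambda=(\mathsf a_1,\dots,\mathsf a_r\,|\,\mathsf b_1,\dots,\mathsf b_r)$ runs over partitions in Frobenius notation, and $s_\lambda$ is the Schur function.

\item[(C)] \emph{Ramis' theorem} \cite{Ramis}. A formal power series solution of a linear ordinary differential equation with convergent coefficients and right side either converges or has exact Gevrey order $1/k$, for a positive slope $k$ of the Newton polygon.

\item[(D)] \emph{The Andr\'e--Chudnovsky--Katz theorem} \cite{Andre,Lepetit}. A convergent power series over $\mathbb Q$ is a $G$-function if it solves a linear differential equation over $\mathbb Q(z)$ and its first $n$ coefficients have a common denominator at most $C^n$. The homogeneous equation of least order satisfied by a $G$-function has only regular singular points.
\end{itemize}

\section{The Homotopy Perturbation Series}

Let $I$ and $J\ni0$ be open intervals. Let $f$ be real-analytic on $I$, and let $a,b,c$ be real-analytic on $J$ with $a(0)c(0)\ne0$. As in Case Two of \cite{Joohy}, put $L\phi=\phi_t+b\phi$ and $\mathcal N\phi=a\phi\phi_x+c\phi_{xxx}$. The homotopy is
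\begin{equation}\label{hom}
L\phi+p\,\mathcal N\phi=0,\qquad \phi(x,0)=f(x),\qquad \phi=\sum_{n\ge0}v_n(x,t)p^n ,
\end{equation}
and the HPM series is $\sum v_n$. The initial condition fixes the constants of integration by $v_n(x,0)=0$ for $n\ge1$. This is the usual normalisation, although the terms printed in \cite{Joohy} do not follow it. When $b=0$, (\ref{hom}) is also Case One of \cite{Joohy} with initial guess $f$.

Write $\alpha=a\,e^{-\int_0^tb}$ and $v_n=e^{-\int_0^tb}\,w_n$. Then $w_0=f$ and
\begin{equation}\label{rec}
w_{n+1}=-\int_0^t\Big(\frac{\alpha}{2}\,\partial_x\sum_{j=0}^nw_jw_{n-j}+c\,\partial_x^3w_n\Big)dt .
\end{equation}
If $f$ is affine, then $w_n=f\cdot(-f'\int_0^t\alpha)^n$. The series is then geometric, and it converges when $|f'\int_0^t\alpha|<1$.

\section{Analysing the Series of the Generalised KdV Equation}

For $f$ not affine, define
\[
\gamma=\begin{cases}\dfrac{2(D-1)}{D+2}&\text{if $f$ is a polynomial of degree }D,\\[2mm] 2&\text{otherwise.}\end{cases}
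\]

\begin{theorem}\label{main}
Suppose that $f$ is not affine.
\begin{enumerate}
\item[(i)] If $\alpha/c$ is not constant, then
\begin{equation}\label{rate}
\limsup_{n\to\infty}\frac{\log|v_n(x,t)|}{\log n!}=\gamma\qquad\text{for almost every }(x,t)\in I\times J .
\end{equation}
At these points $\sum v_np^n$ diverges for every $p\ne0$.
\item[(ii)] If $\alpha/c$ is constant, then (\ref{rate}) can fail only if $f$ extends to a meromorphic function on $\mathbb C$ that has at least one pole, and whose principal part at each pole $x_1$ is
\[
-6m(m+1)\,\frac{c(0)}{a(0)}\,(x-x_1)^{-2}
\]
for an integer $m=m(x_1)\ge1$.
\end{enumerate}
\end{theorem}

Liao's control parameter $\hbar\neq0$ does not restore convergence. Indeed, the homotopy $(1-p)L\phi=p\hbar(L\phi+\mathcal N\phi)$ is (\ref{hom}) with $p$ replaced by $-\hbar p/(1-(1+\hbar)p)$. This substitution is biholomorphic at $0$, so the radius of convergence remains zero.

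The rest of the paper proves the theorem. Let $\Omega$ be a connected complex neighbourhood of $I$ on which $f$ is holomorphic. After shrinking $J$ slightly, $\alpha$ and $c$ are holomorphic and bounded on a bounded convex complex neighbourhood $\Theta$ of $J$. This loses nothing, since $J$ is a countable union of such smaller intervals.

\begin{lemma}\label{upper}
On compact subsets of $\Omega\times\Theta$ we have $|w_n|\le C^{n+1}n!^{\gamma}$.
\end{lemma}

\begin{proof}
Let $|f|\le M$ on $|x-x_0|\le\rho$. Fix $n$ and put $K=C_0(n^2\rho^{-3}+M\rho^{-1})$. We claim that for $j\le n$ and $0<\delta<\rho$,
\[
|w_j|\le M(j+1)^{-2}(K|t|)^j(\rho/\delta)^{3j}\qquad\text{on }|x-x_0|\le\rho-\delta .
\]
Assume this up to some $j<n$. In (\ref{rec}), use Cauchy's estimate on circles of radius $\delta/(j+2)$ and the inequality $\sum_i(i+1)^{-2}(j-i+1)^{-2}\le C(j+1)^{-2}$. This gives
\[
|w_{j+1}|\le \frac{CM}{(j+1)^{3}}K^j|t|^{j+1}\Big(\frac\rho\delta\Big)^{3j}\Big(\frac{(j+2)^3}{\delta^3}+\frac{M(j+2)}{\delta}\Big).
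\]
The claim follows when $C_0$ is large in terms of $\sup|\alpha|$ and $\sup|c|$.

Take $\delta=\rho/2$. A fixed $\rho$ gives the exponent $2$. For a polynomial of degree $D$, take $\rho=n^{2/(D+2)}$. Then $M\le C\rho^D$ and $K\le Cn^\gamma$.
\end{proof}

\emph{From now on we assume that (\ref{rate}) fails.} Apply (A) to $\ell_n=\log^+|w_n|/\log n!$. Lemma \ref{upper} gives $\ell^*\le\gamma$, and the failure of (\ref{rate}) gives $\ell^*\not\equiv\gamma$. By the maximum principle, $\ell^*<\gamma$ everywhere. Fix $x_0\in I$. Then for some $s\in[0,\gamma)$,
\begin{equation}\label{small}
|w_n|\le C\,n!^s\quad\text{on a complex neighbourhood of }(x_0,0).
\end{equation}

Near $t=0$, use the time $T=3\int_0^tc$ and put $w_n=-6\frac{c(0)}{a(0)}W_n$ and $F=W_0$. The series $W=\sum W_np^n$ satisfies
\[
3W_T=p\,(6\varrho(T)\,WW_x-W_{xxx}),\qquad \varrho=\frac{c(0)\,\alpha}{a(0)\,c}.
\]
In part (ii), $\varrho=1$ and $W_n=T^nU_n(x)$. In part (i), $\varrho=1+\varrho_kT^k+\cdots$ with $k\ge1$ and $\varrho_k\ne0$, and by induction
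\[
W_n=T^nU_n(x)+\varrho_kT^{n+k}V_n(x)+O(T^{n+k+1}).
\]
The series $U=\sum_{n\ge0} U_n\tau^n$ and, in part (i), $V=\sum_{n\ge1}V_n\tau^{n+k}$ satisfy
\begin{align}
3U_\tau&=6UU_x-U_{xxx},\qquad U_0=F,\label{kdv}\\
3V_\tau&=6(UV)_x-V_{xxx}+6\tau^kUU_x .\label{lin}
\end{align}
By (\ref{small}) and Cauchy's estimate in $T$, both are $s$-Gevrey near $x_0$.

\section{Case One: Entire Profiles}

The next two lemmas apply to any formal solution $U$ of (\ref{kdv}) that is $s$-Gevrey near $x_0$ with $s<2$. The route from Gevrey scattering data to an entire tau function is Domrin's \cite{Dom21}. We need a quantitative version for divergent solutions, and we derive it from (B).

Let $\mu=\kappa+\nu$, with $\nu=\sum_{j\ge1}\nu_j(x,\tau)\kappa^{-j}$, be the formal solution of $\mu_x+\mu^2=U+\kappa^2$. The standard generating conservation law of KdV is
\begin{equation}\label{cons}
3\mu_\tau=\partial_x\big[(2U-4\kappa^2)\mu-U_x\big].
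\end{equation}
Since $\nu_1=U/2$ and $\nu_2=-U_x/4$, the bracket equals $-4\kappa^3+O(\kappa^{-1})$.

\begin{lemma}\label{ric}
We have $|\nu_j(x_0,0)|\le C^jj!^{\theta}$, where $\theta=(1+s)/3<1$.
\end{lemma}

\begin{proof}
Eliminating $\mu_x$ from (\ref{cons}) gives
\[
8\kappa^3\nu=3\nu_\tau+4\kappa^2(U-\nu^2)-2U_x(\kappa+\nu)-2U(U-2\kappa\nu-\nu^2)+U_{xx}.
\]
Put $x=x_0$ and $\epsilon=1/\kappa$. Then $\nu=\frac38\epsilon^3\nu_\tau+\epsilon\,\Phi$, where $\Phi$ is a polynomial in $\epsilon,\nu,U,U_x,U_{xx}$. This equation has only one solution in $\mathbb C[[\epsilon,\tau]]$. Define
\[
\Big\|\sum Z_{jn}\epsilon^j\tau^n\Big\|=\sum|Z_{jn}|\,\frac{\delta^jr^n\,n!}{\Gamma(1+n+j/3)^{1+s}} .
\]
This norm is submultiplicative, because $\Gamma(1+X+X')/(\Gamma(1+X)\Gamma(1+X'))$ is at least $1$ and nondecreasing in $X,X'\ge0$. The operator $\epsilon^3\partial_\tau$ has norm $\delta^3/r$. Choose $r$ so that $U,U_x,U_{xx}$ have finite norm. For small $\delta$, the right side of the equation is a contraction of the unit ball. So $\|\nu\|\le1$, and the terms with $n=0$ give the claim.
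\end{proof}

\begin{lemma}\label{tau}
There is an entire function $\T_0$ of order at most $6/(2-s)$ with $U_0=-2(\log\T_0)''$. On $\{\T_0\ne0\}$ the series $U$ is $s'$-Gevrey, where $s'=1+s/2<2$.
\end{lemma}

\begin{proof}
By (\ref{cons}) there is a formal $\psi=e^{\kappa(x-x_0)-4\kappa^3\tau/3}(1+O(\kappa^{-1}))$ with $\psi(x_0,0)=1$, $\psi_x=\mu\psi$ and
\begin{equation}\label{lax}
\psi_{xx}=(U+\kappa^2)\psi,\qquad 3\psi_\tau=(2U-4\kappa^2)\psi_x-U_x\psi .
\end{equation}
Its Taylor coefficients at $(x_0,0)$ lie in $\mathcal W=\mathbb C[\kappa^2]+\mathbb C[\kappa^2]\,\mu(x_0,0)$. By (B), $U=-2\partial_x^2\log\T$ with $t_1=x-x_0$ and $t_3=-4\tau/3$.

By Lemma \ref{ric}, $\mathcal W$ has a basis $\kappa^j(1+\sum_{n\ge1}B_{jn}\kappa^{-n})$ with $|B_{jn}|\le C^nn!^\theta$. Triangular elimination writes $A_{ij}$ as a signed sum of products of the $B$'s, with at most one product for each composition of $i+j+1$. Hence $|A_{ij}|\le C^{i+j+1}(i!\,j!)^\theta$.

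Let $\lambda$ be a partition of $n\geq1$ and put $\Pi=\prod_{i\le r}\mathsf a_i!\,\mathsf b_i!$. We have $r\le\sqrt n$ and $\sum(\mathsf a_i+\mathsf b_i)=n-r$. Expanding the determinant and using the multinomial theorem, we get
\[
|\det(A_{\mathsf a_i\mathsf b_j})|\le C^n\Pi^\theta,\qquad \Pi\ge\frac{(n-r)!}{(2r)^{n-r}}\ge C^{-n}n!^{1/2}.
\]
For $i+3l=n$, the coefficient of $t_1^it_3^l$ in $s_\lambda$ is a value of the character $\lambda$ of the symmetric group, divided by $i!\,l!$. By the hook formula, that value has modulus at most $n!/\Pi$.

Put $\eta=(1-\theta)/2=(2-s)/6$. There are at most $2^n$ partitions of $n$. So the coefficient of $t_1^it_3^l$ in $\T$ has modulus at most
\[
C^n\,\frac{n!^{1-\eta}}{i!\,l!}\le C^{i+l}\;i!^{-\eta}\;l!^{\,2-3\eta}.
\]
Thus $\T_0=\T|_{\tau=0}$ is entire of order at most $1/\eta$, and $\T$ is $(2-3\eta)$-Gevrey on $\mathbb C$. Finally, $2-3\eta=s'$.
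\end{proof}

Return to our solution $U$, and suppose that $f$ is entire. Then $\T_0$ has no zeros. By Hadamard's theorem, $\log\T_0$ is a polynomial of degree at most $6/(2-s)$. So $f$ is a polynomial, and its degree satisfies $D+2\le6/(2-s)$. This says $s\ge\gamma$, a contradiction. Theorem \ref{main} is therefore proved for entire $f$.

\subsection{Some Examples}

\begin{example}
Case Two of \cite{Joohy} considers $u_t+3uu_x+2u-u_{xxx}=0$ with $f=e^x$ and $f=\sin x$. For both profiles (\ref{rate}) holds with $\gamma=2$.
\end{example}

\begin{example}
For all admissible coefficients, every quadratic profile has exponent $1/2$, every cubic profile has exponent $4/5$, and $e^{-x^2}$ has exponent $2$.
\end{example}

\section{Case Two: Profiles with a Pole}

If $f$ does not extend to an entire function, then $\T_0$ has a zero. Take any zero, let $N$ be its order, and translate it to $x=0$. Then $F=2Nx^{-2}+O(1)$.

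\subsection{Reduction to an Ordinary Differential Equation}

By (\ref{kdv}) and (\ref{lin}), $U_n$ and $V_n$ are meromorphic on $\mathbb C$, with poles of order at most $3n+2$ at $0$. Keep only the term in $x^{-3n-2}$ of each. The resulting series $U^0,V^0$ solve the same equations with datum $2Nx^{-2}$. By Lemma \ref{tau} and Cauchy's formula on a small circle, $U^0$ is $s'$-Gevrey on $x\ne0$.

\begin{lemma}\label{tri}
We have $2N=m(m+1)$ for an integer $m\ge1$.
\end{lemma}

\begin{proof}
A product $\chi$ of two solutions of the first equation in (\ref{lax}) satisfies
\begin{equation}\label{sq}
\chi_{xxx}=4(U+\kappa^2)\chi_x+2U_x\chi .
\end{equation}
For $U=2Nx^{-2}$ and $\chi=\sum e_n(\kappa x)^n$, this reads
\begin{equation}\label{en}
(n-1)\big(n(n-2)-8N\big)e_n=4(n-2)e_{n-2}.
\end{equation}
Form $\mu$ from $U^0$ and take $\chi=2\kappa/(\mu(\kappa)-\mu(-\kappa))$ at $\tau=0$. This is a multiple of $\psi(\kappa)\psi(-\kappa)$, and it has $e_0=1$. Lemma \ref{ric} at $x=1$ gives $|e_{-2j}|\le C^j(2j)!^{\theta'}$ with $\theta'<1$. But (\ref{en}) gives $|e_{-2j}|\ge C^{-j}(2j)!$, unless $n(n-2)=8N$ for some $n=-2m$.
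\end{proof}

This proves part (ii). From now on we are in part (i).

\begin{lemma}\label{prop}
The series $V$ is $s'$-Gevrey on $\{\T_0\ne0\}$. Hence $V^0$ is $s'$-Gevrey on $x\neq0$.
\end{lemma}

\begin{proof}
Take a closed disc of radius $R$ in $\{\T_0\ne0\}$ such that $V$ is $s'$-Gevrey near its centre. Let $\mathcal I$ denote integration in $x$ from the centre. By (\ref{lin}),
\[
V=V^*-3\,\mathcal I^3V_\tau+6\,\mathcal I^2(UV),
\]
where $V^*$ is $s'$-Gevrey on the whole disc. Iteration gives a Neumann series. It converges formally to $V$, because each step raises the order of vanishing at the centre.

For the norms (\ref{norm}) with exponent $s'$ we have $\|Z_\tau\|_{re^{-1/i}}\le Cr^{-1}i^{1+s'}\|Z\|_r$. Fix a small $r$. A term of the Neumann series with $i$ operators of the first kind and $j$ of the second has $\|\cdot\|_{r/e}$-norm at most
\[
C^{i+j+1}\,i^{(1+s')i}\,\frac{R^{3i+2j}}{(3i+2j)!}.
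\]
There are at most $2^{i+j}$ such terms. Since $1+s'<3$, the sum is finite, so $V$ is $s'$-Gevrey on the disc. Chains of such discs starting at $x_0$ cover $\{\T_0\ne0\}$.
\end{proof}

The Yablonskii--Vorob'ev polynomials are defined by $Q_0=1$, $Q_1=z$ and
\begin{equation}\label{yv}
Q_{m+1}Q_{m-1}=zQ_m^2-4(Q_mQ_m''-Q_m'^2).
\end{equation}
We use the following known facts \cite{FOU,Roff}. The polynomial $Q_m$ is monic of degree $N=m(m+1)/2$ and has simple zeros. It lies in $z\mathbb Z[z^3]$ if $m\equiv1\pmod3$, and in $\mathbb Z[z^3]$ otherwise. The polynomials $Q_{m-1},Q_m,Q_{m+1}$ are pairwise coprime, and
\begin{equation}\label{wr}
Q_{m+1}'Q_{m-1}-Q_{m+1}Q_{m-1}'=(2m+1)Q_m^2 .
\end{equation}
Put
\[
z=x\tau^{-1/3},\qquad \sigma=-2Q_m'/Q_m,\qquad q=\sigma',\qquad P=6q+z .
\]
Then $\tau^{-2/3}q(z)$ is the rational solution of (\ref{kdv}) with datum $m(m+1)x^{-2}$ \cite{AM,KO}. Formal solutions are unique, so its expansion in $\tau$ is $U^0$. Equation (\ref{kdv}) and its integral from $z=\infty$ give
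\begin{equation}\label{qode}
q'''=Pq'+2q,\qquad q''=3q^2+zq+\sigma .
\end{equation}

For an integer $n$, let
\[
\D_n=\partial_z^3-P\,\partial_z+n,\qquad\text{and put } d=3k-1 .
\]
Write $V^0=\tau^{k-2/3}\varphi'(z)$ with $\varphi\in z^{-4}\mathbb C[[z^{-3}]]$. Integrating (\ref{lin}) once gives $\D_d\varphi=3q^2$. From (\ref{qode}),
\[
\D_d\sigma=(d+1)\sigma-3q^2,\quad \D_d(\sigma+zq)=(d+4)(\sigma+zq),\quad \D_dz^2=(d-2)z^2-12zq .
\]
So $Y=z^2-\frac{12}{d+1}(\varphi+\sigma)+\frac{12}{d+4}(\sigma+zq)$ satisfies
\begin{equation}\label{model}
\D_dY=(d-2)z^2,\qquad Y\in z^2+z^{-1}\mathbb Q[[z^{-3}]].
\end{equation}
The coefficients are rational because $\D_dz^j=(d-j)z^j+O(z^{j-3})$ determines them recursively.

By Lemma \ref{prop}, $z^{-2}Y$ is $(s'/3)$-Gevrey in $1/z$, and $s'/3<2/3$. With $\vartheta=z\partial_z$ we have $\D_d=z^{-3}\vartheta(\vartheta-1)(\vartheta-2)-(1+6q/z)\vartheta+d$. So the slopes at infinity are $0$ and $3/2$. By (C), $Y$ converges near $z=\infty$. The next proposition contradicts this, and so completes the proof of Theorem \ref{main}.

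\begin{proposition}\label{key}
For every $m\ge1$ and every $d\in\{2,5,8,\dots\}$, the formal solution of (\ref{model}) diverges.
\end{proposition}

Its proof needs one real estimate.

\subsection{A Bound on the Negative Axis}

\begin{lemma}\label{real}
For $m\ge2$ there is a least $y_m>0$ with $Q_m(-y_m)=0$, and $P>-8(5N/9)^{2/3}$ on $(-y_m,0)$.
\end{lemma}

\begin{proof}
In this proof primes denote derivatives in $y=-z$. Put $\beta=2m+1$ and
\[
X=z+2q=Q_{m+1}Q_{m-1}/Q_m^2,\qquad H=2X''-3X^2-4yX .
\]
Then $P=3X+2y$, and $X\to+\infty$ at its real poles. By (\ref{wr}), $X'=\beta$ at the zeros of $Q_{m-1}$ and $X'=-\beta$ at the zeros of $Q_{m+1}$. From (\ref{qode}),
\begin{equation}\label{p34}
X'''=(3X+2y)X'+X,\qquad H'=-2X,\qquad X'^2=\beta^2+XH+X^3+2yX^2 .
\end{equation}
The last identity is checked by differentiating it and evaluating at a zero of $X$. Also, $X/y$ and $H/y^2$ are rational functions of $y^3$.

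\emph{Rising from a zero.} Suppose that $X=0$, $X'=\beta$ and $H\ge0$ at some $y_*\ge0$. Then $X''(y_*)\ge0$. By (\ref{p34}), $X$ and $X'$ stay positive up to the next pole. On that interval $X'''\ge3XX'$, so $X''\ge\frac32X^2$ and $X'^2\ge\beta^2+X^3$. Hence a pole occurs within distance
\[
\int_0^\infty(\beta^2+X^3)^{-1/2}dX\le3\beta^{-1/3}.
\]

If $m\equiv2\pmod 3$, this applies at $y_*=0$. So $y_m\le3\cdot5^{-1/3}$ and $P>0$ for $0<y<y_m$.

\emph{The first descent.} For the other $m$ we find $y^-\ge0$ such that $X$ is finite and positive on $(0,y^-)$, and $X=0$, $X'=-\beta$, $H\ge0$ at $y^-$. If $m\equiv0$, take $y^-=0$. If $m\equiv1$, then $X=4y^{-2}+O(y)$ and $H=8y^{-1}+O(y^2)$ at $0$. As long as $X$ and $H$ are positive, (\ref{p34}) gives $X'\le-(\beta^2+X^3)^{1/2}$. Hence $X\le4y^{-2}$, and therefore $H\ge8/y$. So $X$ reaches zero while $H$ is still positive, and this defines $y^-$.

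\emph{The negative interval.} By induction $y_{m-1}$ exists. It is a zero of $X$ with $X'=\beta$, so it exceeds $y^-$. Hence the next zero $y^+$ of $X$ after $y^-$ satisfies $y^+\le y_{m-1}$. On $(y^-,y^+)$ we have $X<0$, and so $H>0$. The rising argument applies at $y^+$ and gives $y_m\le y_{m-1}+3\beta^{-1/3}$. Therefore, in both residue classes,
\[
y^+\le 3\cdot5^{-1/3}+3\cdot7^{-1/3}<3.4 .
\]

For $0<y<y_m$ outside $(y^-,y^+)$ we have $P>0$. Inside, put $S=-P$. The inequalities $X'^2\ge0$ and $XH\le0$ turn (\ref{p34}) into
\[
S^3-12y^2S-16y^3\le27\beta^2=27(8N+1).
\]
Here $N\ge6$. If $S\ge8(5N/9)^{2/3}$, then $S>17>5y$. The left side then exceeds $S^3/3>52N^2>27(8N+1)$, which is impossible.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Suppose that $Y$ converges. Then it continues analytically along every path that avoids the zeros of $Q_m$.

\medskip\noindent\emph{Step 1: local solutions.} This is a linearised Painlev\'e test \cite{WTC}. Let $Q_m(\zeta)=0$ and $\xi=z-\zeta$. Substituting $q=2\xi^{-2}+O(1)$ in (\ref{qode}) gives
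\[
q=2\xi^{-2}-\frac\zeta6+\frac{P_2}{6}\xi^2+\cdots,\qquad P=12\xi^{-2}+\xi+\sum_{i\ge2}P_i\xi^i .
\]
So $\zeta$ is a regular singular point. The equation $\D_d\sum Z_n\xi^n=\sum_{n\ge0} E_n\xi^n$ reads
\[
n(n-5)(n+2)Z_n=(n-3-d)Z_{n-3}+\sum_{i\ge2}(n-2-i)P_iZ_{n-2-i}+E_{n-3}.
\]
The coefficients $Z_{-2}$ and $Z_0$ are free, and
\begin{equation}\label{loc}
Z_{-1}=0,\qquad Z_1=\frac{d+2}{12}Z_{-2},\qquad Z_2=\frac{P_2}{12}Z_{-2}.
\end{equation}
At $n=5$ the solvability condition is $(P_2/3-2P_5)Z_{-2}+E_2=0$, whatever the value of $d$. Since $\D_{-2}q=0$, we have $P_2/3=2P_5$. The condition is therefore $E_2=0$.

It follows that all solutions of $\D_dZ=0$ are meromorphic on $\mathbb C$. Let $h_\zeta$ be the one of the form $\xi^5+O(\xi^6)$. For (\ref{model}) we have $E_2=d-2$, so near $\zeta$ every branch of $Y$ has the form
\begin{equation}\label{log}
Y=\frac{d-2}{35}\,h_\zeta\log\xi+\text{a meromorphic function}.
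\end{equation}

\medskip\noindent\emph{Step 2: the cases $d=2$ and $m=1$.} If $d=2$, then $Y$ is rational. By (\ref{loc}), the residue of $qY'$ at each $\zeta$ is $4Z_2-P_2Z_{-2}/3=0$. But $qY'\sim4N/z$ at infinity, a contradiction.

If $m=1$ and $d\ge5$, the only finite singular point is $0$. Since $Y$ is single-valued near infinity, (\ref{log}) is impossible. So from now on $m\ge2$ and $d\ge5$.

\medskip\noindent\emph{Step 3: $z^{-2}Y$ is a $G$-function of $1/z$.} For the rational solution $U^0$, the system (\ref{lax}) has the well-known solution
\[
\psi=e^{\kappa x-4\kappa^3\tau/3}\Big(1+\sum_{j=1}^m\psi_j(x,\tau)\kappa^{-j}\Big).
\]
Here $\psi_j\in\mathbb Q(x,\tau)$ is regular at $\tau=0$ for $x\neq0$, and is homogeneous of weight $-j$ when $x,\tau$ have weights $1,3$ \cite{AM,SW}. By (\ref{lax}) and (\ref{sq}), $\chi=\psi^2$ satisfies $3\chi_\tau=6U^0\chi_x-\chi_{xxx}$. So the coefficient of $\kappa^n$ in its Laurent expansion at $\kappa=0$ is $\tau^{n/3}\chi_n(z)$, with $\chi_n\in\mathbb Q(z)$ and $\D_n\chi_n=0$.

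At $\tau=0$ this coefficient is $e_nx^n$, and (\ref{en}) becomes
\[
(n-1)(n+2m)(n-2m-2)\,e_n=4(n-2)\,e_{n-2}.
\]
As $n\to+\infty$ we have $e_n\sim2^n/n!$. Going down, $e_n\ne0$ for odd $n\ge1$ and for even $n\ge2m+2$. The least $n$ with $e_n\ne0$ is not positive, so it equals $-2m$. Going up, $e_n\ne0$ for even $n\in[-2m,0]$. Hence at least one of $\chi_d$ and $g=\chi_{-d}'$ is not zero.

If $\chi_d\ne0$, then $Z=(Y/\chi_d)'$ satisfies
\[
zZ=Z''+3\frac{\chi_d'}{\chi_d}Z'+\Big(3\frac{\chi_d''}{\chi_d}-6q\Big)Z-\frac{(d-2)z^2}{\chi_d}.
\]
If $g\ne0$, then $g'''-(Pg)'=dg$, so $g\,\D_dY=(gY''-g'Y'+(g''-Pg)Y)'$. Thus $Z=Y$ satisfies
\[
zZ=Z''-\frac{g'}gZ'+\Big(\frac{g''}g-6q\Big)Z-\frac{d-2}{g}\int z^2g\,dz ,
\]
where the primitive lies in $\mathbb Q((1/z))$.

Both equations have the form $zZ=Z''+r_1Z'+r_0Z+E$, with $r_0,r_1\in\mathbb Q(z)$ vanishing at infinity. Choose positive integers $A$ and $n_1$ with two properties. First, $A^j$ clears the denominator of the coefficient of $z^{-j}$ in $r_0$ and $r_1$. Second, $\Delta_n=A^{n+n_1}\lcm(1,\dots,n+n_1)$ clears that of the coefficient of $z^{-n}$ in $E$. The equation gives each coefficient of $Z$ in terms of earlier ones, with no division. By induction, $\Delta_n$ clears the denominator of the coefficient of $z^{-n}$ in $Z$.

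Passing from $Z$ to $Y=\chi_d\int Z$ costs at most one more factor of the same kind. Since $\lcm(1,\dots,n)\le C^n$ and $\partial_z^3\D_dY=0$, the claim follows.

\medskip\noindent\emph{Step 4: a polynomial solution.} By (\ref{log}), each $h_\zeta$ is a multiple of the difference of two branches of $Y$. So it solves the minimal homogeneous equation of $Y$. By (D), it has polynomial growth at infinity. Being meromorphic on $\mathbb C$, it is rational.

Since $\D_dz^j=(d-j)z^j+O(z^{j-3})$, every nonzero rational solution of $\D_dh=0$ has degree $d$ at infinity. Any two such solutions are therefore proportional. So a single rational solution $h$ vanishes to order five at every zero of $Q_m$. It has no other possible finite poles. Thus $h$ is a polynomial of degree $d$, and
\[
Q_m^5\mid h,\qquad d\ge5N .
\]
Take $h$ monic. The operator $\D_d$ is real and invariant under $z\mapsto e^{2\pi i/3}z$. By uniqueness, and because $d\equiv2\pmod3$, we get $h\in z^2\mathbb R[z^3]$.

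\medskip\noindent\emph{Step 5: no such polynomial exists.} Use the variable $y=-z$, and choose the sign of $h$ so that $h'>0$ for small $y>0$. Then $h(0)=h'(0)=0$ and $h''(0)\ge0$. With $\Lambda=(d/9)^{1/3}$, the equation for $h$ is
\[
h'''+8\Lambda^2h'-9\Lambda^3h=(P+8\Lambda^2)\,h' .
\]
Since $d\ge5N$, Lemma \ref{real} gives $P+8\Lambda^2>0$ for $0<y<y_m$.

Let $K$ be annihilated by the operator on the left, with $K(0)=K'(0)=0$ and $K''(0)=1$. Put $\omega=\sqrt{35}/2$. Then
\[
11\Lambda\,K'(r/\Lambda)=e^{r}+e^{-r/2}\Big(\frac{19}{\sqrt{35}}\sin\omega r-\cos\omega r\Big).
\]
This is positive for $0<\omega r\le\pi$. It is also positive for $\omega r>\pi$, because then $e^{3r/2}>e^{\pi/2}>1+19/\sqrt{35}$. So $K'>0$ on $(0,\infty)$. Variation of constants gives
\[
h'(y)=h''(0)K'(y)+\int_0^yK'(y-r)\,\big[(P+8\Lambda^2)h'\big](r)\,dr .
\]
The integrand is regular at $0$, since $h=O(y^5)$ if $P$ has a pole there. By this formula $h'$ cannot have a first zero in $(0,y_m)$. Hence $h>0$ at $y=y_m$, which contradicts $Q_m\mid h$. \qed

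\subsection{Some Examples}

\begin{example}\label{sol}
Let $a=6$ and $b=0$, and let $c\ne0$ be constant, as in the first example of \cite{Joohy}. Take $f=A\sech^2(Bx)$ with $AB\ne0$. Its principal parts are $-AB^{-2}(x-x_1)^{-2}$. So the series diverges almost everywhere, with exponent $2$, unless $A=m(m+1)cB^2$ for an integer $m\ge1$. For these amplitudes the solution is the $m$-soliton. It is holomorphic near every real point, so the series converges for small $|t|$. The exception in part (ii) therefore cannot be dropped.
\end{example}

\begin{example}
Add a constant damping $b\ne0$ to Example \ref{sol}. Now $\alpha/c=6e^{-bt}/c$ is not constant. However small $b$ is, the series diverges almost everywhere with exponent $2$ for every amplitude, including the soliton amplitudes.
\end{example}

\section{Conclusion}

When $ae^{-\int b}/c$ is not constant, the HPM series (\ref{hom}) converges on a set of positive measure if and only if the initial profile is affine. For every other analytic profile its exact factorial growth is given by (\ref{rate}), and no value of Liao's parameter restores convergence. Since $v_n=O(t^n)$, the first few partial sums still agree closely for small $t$, so their agreement is no evidence of convergence.

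The theorem does not cover the degenerate case $a(0)c(0)=0$. Nor does it cover other homotopies, such as those that place a nonzero damping term in $\mathcal N$ or start from a travelling initial guess.

\end{document}
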